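\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\sO{{\mathcal O}}
\newcommand\zz{{\mathbf{Z}}}
\newcommand\qq{{\mathbf{Q}}}
\newcommand\rr{{\mathbf{R}}}
\newcommand\cc{{\mathbf{C}}}
\newcommand\hh{{\mathbf{H}}}
\newcommand\mb{\mathbf{M}_{\textup{B}}}
\newcommand\ii{\sqrt{-1}}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of linearity of jump loci]{A short proof of the linearity of cohomology jump loci of quasi-compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
Budur and Wang proved that the cohomology jump loci of rank one local systems on a quasi-compact K\"ahler manifold are finite unions of translated subtori. We give a short proof by following a branch of a curve in a jump locus to infinity. The functional transcendence theorems in the original proof are replaced by the fact that $e^{-s}$ decays faster than every power of $1/s$.
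\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a connected space with the homotopy type of a finite CW-complex. The rank one local systems on $X$ are parametrized by the \textbf{Betti moduli space}
$$\mb(X)=\homo(H_1(X,\zz),\cc^*).$$
Write $L_\rho$ for the local system with monodromy $\rho$. The \textbf{cohomology jump loci}
$$\Sigma^i_k(X)=\{\rho\in\mb(X)\mid \dim H^i(X,L_\rho)\geq k\}$$
are Zariski closed, being given by rank conditions on the cellular cochain complex. By a \textbf{subtorus} we mean a connected algebraic subgroup. A \textbf{quasi-compact K\"ahler manifold} is a manifold of the form $\bar X\setminus D$, with $\bar X$ compact K\"ahler and $D$ a normal crossing divisor.

For compact K\"ahler manifolds, the linearity of the jump loci goes back to Green--Lazarsfeld \cite{gl} and Arapura \cite{a1}. Arapura \cite{a2} also treated the quasi-compact case under a purity assumption on $H^1(X,\cc)$. The components are torsion translates of subtori when $X$ is projective (Simpson \cite{si}), quasi-projective (Budur--Wang \cite{bw1}, using Dimca--Papadima \cite{dp}), or compact K\"ahler (Wang \cite{w}). Our purpose is to give a new proof of the following theorem.

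\begin{theorem}[Budur--Wang {\cite[Theorem 1.1]{bw}}]\label{main}
For every connected quasi-compact K\"ahler manifold $X$ and all $i,k$, the locus $\Sigma^i_k(X)$ is a finite union of translates of subtori of $\mb(X)$.
\end{theorem}

We know of two earlier proofs. The one in \cite{bw} classifies the Betti--de Rham sets of an arbitrary 1-Hodge structure. It handles weight two by the Ax--Lindemann theorem and weight one by adapting Simpson's bi-algebraicity theorem \cite[Theorem 3.1(c)]{si}. The mixed case then requires a fibration argument and an induction, and torsion in $H_1(X,\zz)$ requires a finite cover. The second proof, by Cao--Deng--Hacon--P\u aun \cite{cdhp} (see also \cite{cao}), is local on $\mb(X)$. It develops $L^2$ Hodge theory and a $\partial\bar\partial$-lemma for twisted currents, for metrics with conic and Poincar\'e singularities. Simpson's bi-algebraicity theorem itself has been reproved by Oswal \cite{o} using o-minimality, and by Pila--Tsimerman \cite{pt} using Ax--Schanuel.

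We deduce Theorem \ref{main} from an elementary criterion. Let $\Gamma$ be a finitely generated abelian group, and put $M=\homo(\Gamma,\cc^*)$ and $\Lambda=\homo(\Gamma,\zz)$. For $c\in\Lambda_\cc=\homo(\Gamma,\cc)$, let $e^c\in M$ be the character $\gamma\mapsto e^{c(\gamma)}$. We call $\Sigma\subset M$ \textbf{analytic at infinity in the direction $c$} if every point of $M$ has an open neighborhood $U$ for which there is a closed analytic set $Z\subset U\times\cc$ with
\begin{equation}\label{infinity}
e^{sc}\rho\in\Sigma\iff(\rho,1/s)\in Z\qquad\text{for all }\rho\in U,\ s\in\rr\setminus\{0\}.
\end{equation}

\begin{prop}\label{criterion}
Let $\Sigma\subset M$ be Zariski closed. Suppose that for every $a\in\Lambda$ there is $c\in\Lambda_\cc$ with $\re c=a$ such that $\Sigma$ is analytic at infinity in the direction $c$. Then $\Sigma$ is a finite union of translates of subtori.
\end{prop}

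Proposition \ref{criterion} is proved in Section \ref{tori} by inspecting one Taylor series. It replaces the classification of Betti--de Rham sets as well as the passage to a finite cover. In Section \ref{kahler} we check its hypothesis for the jump loci, taking for $c$ the class of a logarithmic $1$-form. This uses classical Hodge theory on $\bar X$, Deligne's comparison theorem and Grauert's coherence theorem, all of which the proof in \cite{bw} needs too. Section \ref{complements}, which is not used for Theorem \ref{main}, recovers two further statements from \cite{bw}. We do not address the existence of torsion points on the components, conjectured in \cite{bw}.

The strategy of comparing the Betti and de Rham descriptions of the jump loci is Simpson's \cite{si}. Proposition \ref{jump} below is a local, one-parameter version of the argument with the $\lambda$-connections of Deligne and Simpson \cite{si3} in the proof of \cite[Proposition 4.1]{bw}. Attaching a one-parameter subgroup to a branch at infinity is a familiar idea, see \cite{be,ps}, and it is used to study algebraic flows on compact tori in \cite{uy,pst}. Our contribution is Proposition \ref{criterion} and its proof.

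\section{Algebraic sets that are analytic at infinity}\label{tori}
For $a\in\Lambda$ and $t\in\cc^*$, let $t^a\in M$ be the character $\gamma\mapsto t^{a(\gamma)}$. These characters form the subtorus $e^{\cc a}$. All discs below are open and centered at $0\in\cc$.

Let $\Sigma\subset M$ be Zariski closed. An \textbf{arc} in $\Sigma$ is a pair $(a,\beta)$, with $a\in\Lambda$ and $\beta:\Delta\to M$ holomorphic on a disc, such that $t^{-a}\beta(t)\in\Sigma$ for $t\in\Delta\setminus\{0\}$. We call $\Sigma$ \textbf{arc-stable} if every arc in $\Sigma$ satisfies
$$e^{sa}\beta(t)\in\Sigma\qquad\text{for all }(s,t)\in\cc\times\Delta.$$

\begin{lemma}\label{arcs}
An arc-stable set is a finite union of translates of subtori.
\end{lemma}
\begin{proof}
Let $S$ be an irreducible component of an arc-stable set $\Sigma$. For $a\in\Lambda$, the set $S_a=\{x\in S\mid e^{\cc a}x\subset S\}$ is Zariski closed. Since $\Lambda$ is countable, there is a point $x\in S$ lying on no other component of $\Sigma$ and on none of the $S_a$ that differ from $S$. Let $G$ be the subtorus generated by the $e^{\cc a}$ with $S_a=S$. Then $Gx\subset S$, and we show that equality holds.

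Suppose $y\in S\setminus Gx$. An algebraic subgroup of $M$ is cut out by characters, so there is $\gamma\in\Gamma$ with $g(\gamma)=1$ for all $g\in G$ and $x(\gamma)\neq y(\gamma)$. Choose an irreducible algebraic curve $C\subset S$ through $x$ and $y$. The function $\rho\mapsto\rho(\gamma)$ is not constant on $C$, so it has a pole at some point $p$ of the smooth projective model of $C$. For $\delta\in\Gamma$, let $-a(\delta)$ be the order at $p$ of the rational function $\rho\mapsto\rho(\delta)$. Then $a\in\Lambda$ and $a(\gamma)>0$. In a local coordinate $t$ at $p$, the curve is parametrized by $t^{-a}\beta(t)$ with $\beta:\Delta\to M$ holomorphic. Thus $(a,\beta)$ is an arc in $\Sigma$.

By arc-stability, for each $s\in\cc$ the Zariski closed set $e^{-sa}\Sigma$ contains the infinitely many points $t^{-a}\beta(t)$ of $C$, hence all of $C$. In particular $e^{\cc a}x\subset\Sigma$. This orbit is irreducible and contains $x$, so it lies in $S$. Therefore $x\in S_a$, which forces $S_a=S$ and $e^{\cc a}\subset G$. This contradicts $a(\gamma)\neq0$.
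\end{proof}

The next lemma says that an oscillation, an exponential decay and a polynomial decay are analytically independent.

\begin{lemma}\label{independent}
Let $b\in\ii\,\Lambda_\rr$, let $U\subset M$ be open, and put $K=U\cap e^{\rr b}$. Let $g$ be holomorphic on $U\times\Delta\times\Delta$, where $\Delta$ is a disc. Suppose that
$$g(e^{sb},e^{-s},1/s)=0$$
for all sufficiently large real $s$ with $e^{sb}\in U$. Then $g$ vanishes on $K\times\Delta\times\Delta$.
\end{lemma}
\begin{proof}
Expand $g(u,t,\lambda)=\sum_{m,n\geq0}g_{mn}(u)t^m\lambda^n$. If the conclusion fails, let $(m,n)$ be the lexicographically smallest pair for which $g_{mn}$ does not vanish identically on $K$. Say $g_{mn}(u_0)\neq0$, where $u_0=e^{\sigma b}\in K$ and $\sigma\in\rr$. By minimality and the Cauchy estimates,
$$g(u,t,\lambda)=g_{mn}(u)t^m\lambda^n+O(|t|^m|\lambda|^{n+1})+O(|t|^{m+1})$$
as $(t,\lambda)\to0$, uniformly for $u\in K$ near $u_0$.

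The group $e^{\rr b}$ lies in the compact group of unitary characters. Hence there are integers $q_j$ with $q_{j+1}-q_j\to+\infty$ such that $e^{q_jb}$ converges. Put $s_j=\sigma+q_{j+1}-q_j$. Then $s_j\to+\infty$ and $e^{s_jb}\to u_0$, so $e^{s_jb}\in K$ for large $j$. Substituting $(u,t,\lambda)=(e^{s_jb},e^{-s_j},1/s_j)$ and dividing by $t^m\lambda^n$, we get
$$0=g_{mn}(e^{s_jb})+O(1/s_j)+O(s_j^ne^{-s_j}).$$
In the limit $g_{mn}(u_0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
By Lemma \ref{arcs}, it is enough to show that $\Sigma$ is arc-stable. Let $(a,\beta)$ be an arc in $\Sigma$, defined on $\Delta$. Choose $c$ as in the hypothesis and put $b=a-c\in\ii\,\Lambda_\rr$. Take $Z$ as in (\ref{infinity}) for a neighborhood of $\beta(0)$, and let $f_1,\dots,f_r$ be holomorphic equations for $Z$ near $(\beta(0),0)$. The functions
$$g_l(u,t,\lambda)=f_l(u\beta(t),\lambda)$$
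are holomorphic on $U'\times\Delta'\times\Delta'$, for a small neighborhood $U'$ of $\mathbf 1\in M$ and a small disc $\Delta'$.

For large real $s$, evaluating the arc at $t=e^{-s}$ gives
$$e^{sc}\cdot e^{sb}\beta(e^{-s})=e^{sa}\beta(e^{-s})\in\Sigma.$$
By (\ref{infinity}), we have $g_l(e^{sb},e^{-s},1/s)=0$ whenever in addition $e^{sb}\in U'$. Lemma \ref{independent} now shows that $g_l(e^{\sigma b},t,1/s)=0$ for all small real $\sigma$, all $t\in\Delta'$ and all large real $s$. By (\ref{infinity}) again, for these values
\begin{equation}\label{free}
e^{sc+\sigma b}\beta(t)\in\Sigma.
\end{equation}
If $P$ is a regular function on $M$ vanishing on $\Sigma$, then $P(e^{sc+\sigma b}\beta(t))$ is holomorphic on $\cc\times\cc\times\Delta$ and vanishes on a product of two real intervals and a disc. So it is zero, and (\ref{free}) holds for all $(s,\sigma,t)\in\cc\times\cc\times\Delta$. Setting $\sigma=s$ gives $e^{sa}\beta(t)\in\Sigma$.
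\end{proof}

\section{Cohomology jump loci of quasi-compact K\"ahler manifolds}\label{kahler}
Let $X=\bar X\setminus D$ be as in Theorem \ref{main}. We take $\Gamma=H_1(X,\zz)$, so that $M=\mb(X)$ and $\Lambda=H^1(X,\zz)$. Let $D_1,\dots,D_m$ be the irreducible components of $D$, and let $\gamma_j\in\Gamma$ be the class of a small positive loop around $D_j$. We need three standard facts. The first is the existence of differentials of the third kind.

\begin{lemma}\label{forms}
For every $a\in H^1(X,\rr)$ there is a closed form $\theta\in H^0(\bar X,\Omega^1_{\bar X}(\log D))$ with purely imaginary residues such that $\re[\theta]=a$.
\end{lemma}
\begin{proof}
Put $a_j=a(\gamma_j)$. In the exact sequence of the pair $(\bar X,X)$,
$$H^1(\bar X,\rr)\to H^1(X,\rr)\to\rr^m\to H^2(\bar X,\rr),$$
the middle map is evaluation on the $\gamma_j$, and the last map sends the $j$-th basis vector to $c_1(\sO(D_j))$. Hence $\sum a_jc_1(\sO(D_j))=0$. Choose Hermitian metrics on the bundles $\sO(D_j)$, with canonical sections $\tau_j$. Then $\ii\,\partial\bar\partial\sum a_j\log|\tau_j|^2$ extends from $X$ to a smooth exact real $(1,1)$-form on $\bar X$. By the $\partial\bar\partial$-lemma, there is a smooth real function $\psi$ on $\bar X$ such that $\varphi=\sum a_j\log|\tau_j|^2-\psi$ is pluriharmonic on $X$.

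It follows that $\theta_0=\partial\varphi/(2\pi\ii)$ is a closed logarithmic form, with residue $a_j/(2\pi\ii)$ along $D_j$ and period $a_j$ on $\gamma_j$. The class $a-\re[\theta_0]$ vanishes on every $\gamma_j$, so it comes from $H^1(\bar X,\rr)$. By the Hodge decomposition it equals $\re[\omega]$ for a closed holomorphic $1$-form $\omega$ on $\bar X$. Take $\theta=\theta_0+\omega$.
\end{proof}

The second is Deligne's comparison theorem. It comes from a quasi-isomorphism that is checked on polydiscs, so $\bar X$ need not be algebraic.

\begin{theorem}[{\cite[II.3.13 and II.6.10]{d}}]\label{deligne}
Let $E$ be a holomorphic line bundle on $\bar X$ with a flat connection $\nabla$ having logarithmic poles along $D$. If no residue of $\nabla$ is a positive integer, then
$$\hh^i\big(\bar X,(\Omega^\bullet_{\bar X}(\log D)\otimes E,\nabla)\big)\cong H^i(X,\ker\nabla|_X).$$
\end{theorem}

The third is analytic semicontinuity. We recall how it follows from Grauert's theorem \cite{g} that the higher direct images of a coherent sheaf under a proper holomorphic map are coherent.

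\begin{lemma}\label{semicontinuity}
Let $B$ be a complex manifold, and let $K^\bullet$ be a bounded complex of holomorphic vector bundles on $\bar X\times B$ whose differentials are only assumed to be $\sO_B$-linear. Denote by $K^\bullet_z$ the induced complex on $\bar X\times\{z\}$. Then $\{z\in B\mid\dim\hh^i(\bar X,K_z^\bullet)\geq k\}$ is a closed analytic set.
\end{lemma}
\begin{proof}
Let $\pi$ be the projection to $B$. By Grauert's theorem and the spectral sequence of $\sO_B$-modules $R^q\pi_*K^p\Rightarrow R^{p+q}\pi_*K^\bullet$, the complex $R\pi_*K^\bullet$ has bounded coherent cohomology. As $B$ is smooth, it is locally quasi-isomorphic to a bounded complex $(P^\bullet,d)$ of free $\sO_B$-modules of finite rank. Coordinates centered at $z\in B$ form a regular sequence on each $K^p$. Tensoring with their Koszul complex commutes with $R\pi_*$, and gives $\hh^i(\bar X,K^\bullet_z)\cong H^i(P^\bullet\otimes\cc(z))$. Our set is therefore given locally by $\rank\,(d^{i-1}\oplus d^i)(z)\leq\rank P^i-k$, that is, by the vanishing of minors.
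\end{proof}

\begin{prop}\label{jump}
Let $\theta$ be a closed logarithmic $1$-form on $(\bar X,D)$ with purely imaginary residues. Then $\Sigma^i_k(X)$ is analytic at infinity in the direction $c=[\theta]$.
\end{prop}
\begin{proof}
On a small neighborhood $U$ of any given point of $\mb(X)$, choose holomorphic functions $r_j$ with
$$e^{-2\pi\ii\,r_j(\rho)}=\rho(\gamma_j),\qquad\re r_j(\rho)<1.$$
Let $\widetilde X$ be the universal cover of $X$. The local holomorphic functions on $\widetilde X\times U$ satisfying $f(\gamma x,\rho)=\rho(\gamma)^{-1}f(x,\rho)$ define a line bundle on $X\times U$. Differentiation in $x$ is a flat relative connection $\nabla$ on it, whose flat sections on $X\times\{\rho\}$ form $L_\rho$. In a polydisc where $D=\{z_1\cdots z_h=0\}$ and $\{z_l=0\}\subset D_{j(l)}$, the function $\prod_l z_l^{r_{j(l)}(\rho)}$ defines a frame of this bundle off $D$. The ratio of two such frames extends across $D\times U$ as a holomorphic unit. So these frames extend the bundle to a line bundle $E$ on $\bar X\times U$, on which $\nabla$ is logarithmic with residue $r_j$ along $D_j$.

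Let $\lambda$ be the coordinate on $\cc$, and consider on $\bar X\times U\times\cc$
$$K^\bullet=\big(\Omega^\bullet_{\bar X}(\log D)\otimes E,\ \lambda\nabla-\theta\wedge\big).$$
This is a complex because $\nabla$ is flat and $\theta$ is closed. By Lemma \ref{semicontinuity},
$$Z=\{(\rho,\lambda)\in U\times\cc\mid\dim\hh^i(\bar X,K^\bullet_{(\rho,\lambda)})\geq k\}$$
is a closed analytic set.

Let $s\neq0$ be real. Multiplication by $s^p$ in degree $p$ identifies $K^\bullet_{(\rho,1/s)}$ with the logarithmic de Rham complex of the connection $\nabla_\rho-s\theta$. The flat sections of this connection are those of $\nabla_\rho$ multiplied by $\exp(s\int\theta)$, so they have monodromy $e^{sc}\rho$. Its residues have real parts $\re r_j(\rho)<1$, since those of $s\theta$ are purely imaginary. Theorem \ref{deligne} gives
$$\hh^i(\bar X,K^\bullet_{(\rho,1/s)})\cong H^i(X,L_{e^{sc}\rho}),$$
and (\ref{infinity}) follows.
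\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{forms} and Proposition \ref{jump}, every $a\in H^1(X,\zz)$ is the real part of a direction in which $\Sigma^i_k(X)$ is analytic at infinity. Apply Proposition \ref{criterion}.
\end{proof}

\section{Sub 1-Hodge structures and affine Betti--de Rham sets}\label{complements}
The proof in \cite{bw} also shows that the subtori in Theorem \ref{main} are defined by sub 1-Hodge structures. This can be read off from (\ref{free}). Let $W\subset H^1(X,\cc)$ be the image of $H^1(\bar X,\cc)$, and let $F\subset H^1(X,\cc)$ be the space of classes of closed logarithmic $1$-forms.

\begin{cor}
Let $Gx$ be an irreducible component of $\Sigma^i_k(X)$, where $G$ is a subtorus with Lie algebra $V\subset H^1(X,\cc)$. Then $V$ defines a sub 1-Hodge structure, that is,
$$V=(V\cap W)+(V\cap F),\qquad V\cap W=(V\cap W\cap F)\oplus(V\cap W\cap\bar F).$$
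\end{cor}
\begin{proof}
We may assume that $x$ lies on no other component. Both $V$ and $V\cap W$ are defined over $\qq$, so they are spanned by integral classes. Let $a\in V$ be integral, and take $c=[\theta]\in F$ from Lemma \ref{forms}. Applying (\ref{free}) to the arc $(a,\beta)$ with $\beta\equiv x$, we get $e^{sc}x\in\Sigma^i_k(X)$ for all $s$. Hence $e^{sc}\in G$ for small $s$, and $c\in V$. The periods $c(\gamma_j)$ are real, so $a-c$ vanishes on each $\gamma_j$ and lies in $W$. This gives the first equality. If moreover $a\in W$, then $c$ and $\bar c$ lie in $V\cap W$, and $a=(c+\bar c)/2$. This gives the second equality, the sum being direct by the Hodge decomposition of $H^1(\bar X,\cc)$.
\end{proof}

The other main result of \cite{bw}, on spaces with finite-dimensional models, is deduced there from deformation theory and the following form of the Ax--Lindemann theorem \cite{ax}, which is \cite[Proposition 1.4]{bw}. We leave that deduction unchanged, but note that the statement also follows from the two lemmas of Section \ref{tori}.

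\begin{cor}
Let $V\subset\cc^n$ and $S\subset(\cc^*)^n$ be closed irreducible algebraic subvarieties with $\dim V=\dim S$ and $\exp(V)\subset S$. Then $S$ is a translate of a subtorus and $V$ is an affine subspace.
\end{cor}
\begin{proof}
For dimension reasons, $V$ is an irreducible component of the analytic set $\exp^{-1}(S)$. The smooth locus of $S$ is connected, so the deck transformations of $\exp$ permute these components transitively. Thus all of them are algebraic.

Let $(a,\beta)$ be an arc in $S$, and write $\beta=e^h$ with $h:\Delta\to\cc^n$ holomorphic. The holomorphic map $s\mapsto sa+h(e^{-s})$ sends a right half-plane into $\exp^{-1}(S)$, hence into one component $V'$. If a polynomial $P$ of degree $d$ vanishes on $V'$, then $g(t,\lambda)=\lambda^dP(a/\lambda+h(t))$ is holomorphic on $\Delta\times\cc$ and vanishes at $(e^{-s},1/s)$ for large $s$. By Lemma \ref{independent} with $b=0$, we have $g=0$. So $sa+h(t)\in V'$ for all $s$ and $t$, and $S$ is arc-stable. By Lemma \ref{arcs}, $S$ is a translate of a subtorus, and so the components of $\exp^{-1}(S)$ are affine subspaces.
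\end{proof}

\end{document}
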